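\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\calP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Random Tours with Bounded Curvature or Acceleration]
{Sharp Asymptotics for Random Traveling Salesman Tours with Bounded Curvature or Acceleration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove limit theorems of Beardwood--Halton--Hammersley type for two traveling salesman problems with second-order constraints. For the Dubins vehicle and $n$ random points in a rectangle, we obtain an upper bound on the optimal tour length that holds for all rectangles and is asymptotically exact for narrow ones. For a head with bounded acceleration above a rotating cylinder, we obtain an almost sure limit on a fixed domain. The same constant appears in both results. The main ingredient is a covering theorem, which shows that visiting all the points costs asymptotically no more than visiting nearly all of them.
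\end{abstract}

\maketitle

\section{Introduction and Main Results}

We consider shortest routes through many random points for vehicles whose velocity cannot change instantly. Our main example is the Dubins vehicle \cite{Dub}, which moves forward at unit speed and has turning radius at least $\rho>0$.

\begin{definition}
A {\it $\rho$-arc} is a planar $C^{1,1}$ curve $\gamma$, parametrized by arclength, with $|\gamma''|\le\rho^{-1}$ almost everywhere. A {\it $\rho$-tour} is a $\rho$-arc whose final position and direction equal its initial ones. For finite $X\subseteq\bbR^2$, we let $L_\rho(X)$ be the infimum of the lengths of all $\rho$-tours that contain $X$.
\end{definition}

Let $Z_1,Z_2,\dots$ be independent and uniformly distributed in $Q:=[0,W]\times[0,H]$, and let
\[
L_n:=L_\rho(\{Z_1,\dots,Z_n\}).
\]
The tours may cross themselves, leave $Q$, and pass through the points in any directions.

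When $\rho=0$, this is the Euclidean traveling salesman problem. Beardwood, Halton, and Hammersley \cite{BHH} proved in 1959 that $(WHn)^{-1/2}L_n$ then converges almost surely to a universal constant, and their result grew into the theory of subadditive Euclidean functionals \cite{Ste,Yuk}. When $\rho>0$, the order of growth is $n^{2/3}$. Enright and Frazzoli \cite{EF} showed that $\bbE[L_n]$ is asymptotically at least a multiple of $(\rho WH)^{1/3}n^{2/3}$, and Savla, Frazzoli, and Bullo \cite{SFB} showed that with probability tending to 1,
\begin{equation}\label{1.1}
L_n\le C(\rho WH)^{1/3}\Big(1+\frac{7\pi\rho}{3W}\Big)n^{2/3}
\end{equation}
for an absolute constant $C$. The order of growth was subsequently found for the double integrator \cite{SBF}, and by Adler and Karaman \cite{AK} for a large class of control systems. All these bounds are sharp only up to constant factors, and we are not aware of a result giving the sharp constant for the Dubins problem.

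The classical argument meets two obstacles here. First, dilations change $\rho$, so a tour cannot be assembled from small copies of other tours. The appropriate substitute is the map $(x,y)\mapsto(rx,r^2y)$, but this respects the constraint only for nearly horizontal curves. Second, one cannot neglect a small fraction of the points. Any $\eps n$ points in $Q$ lie on a Euclidean tour of length $O(\sqrt{\eps n})$, while a $\rho$-tour through them may need to have length of order $\eps n$ \cite{SFB}.

Our first result determines the optimal constant in \eqref{1.1}, and gives the analog of the theorem from \cite{BHH} for narrow rectangles. Let
\begin{equation}\label{1.2}
\Lambda_n:=(\rho WH)^{1/3}\Big(1+\min\Big\{\frac{7\pi\rho}{3W},\,1+\frac{2\pi\rho}{W}\Big\}\Big)n^{2/3}.
\end{equation}

\begin{theorem}\label{T.1}
There is $\beta\in(0,\infty)$ such that the following hold for any $W,\rho>0$.

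(i) For each $H>0$ we have $\limsup_{n\to\infty}L_n/\Lambda_n\le\beta$ almost surely.

(ii) For each $\eps>0$ there is $H_0>0$ such that if $H\in(0,H_0]$, then
\[
\liminf_{n\to\infty}\frac{L_n}{\Lambda_n}\ge\beta-\eps\qquad\text{almost surely.}
\]
Moreover, if $H=H_n$ converges to $0$ and $H_n\ge n^{\kappa-2}$ for some $\kappa>0$, then
\begin{equation}\label{1.3}
\lim_{n\to\infty}\frac{L_n}{\Lambda_n}=\beta\qquad\text{in probability.}
\end{equation}
\end{theorem}

{\it Remarks.} 1. We do not prove that $\lim_{n\to\infty}n^{-2/3}L_n$ exists for a fixed rectangle, such as the unit square. There a tour can cross one region in several macroscopically different directions, and our lower bound does not apply to such tours.
\smallskip

2. In \eqref{1.3}, $H_n$ may tend to 0 arbitrarily slowly. The exponent $-2$ cannot be lowered, since $\Lambda_n\to0$ when $H_n=o(n^{-2})$.
\smallskip

3. The constant $\beta$ is given by the variational formula \eqref{2.2} below. As in the Euclidean case, we do not know a closed form for it.
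\medskip

The first obstacle above disappears when the motion in one direction is prescribed, and we then obtain a complete result on a fixed domain. Consider a head that moves with acceleration at most 1 along a uniformly rotating cylinder. Let $Z_1,Z_2,\dots$ now be independent and uniform in $(\bbR/\bbZ)\times[0,1]$. Let $T_n$ be the least $T\in\bbN$ for which there is a $C^{1,1}$ function $g:[0,T]\to[-1,2]$ with $|g''|\le1$ such that the curve $t\mapsto(t\bmod 1,g(t))$ contains $Z_1,\dots,Z_n$.

If the speed of the head is bounded instead of its acceleration, this is the disk scheduling problem of Andrews, Bender, and Zhang \cite{ABZ}. Bachmat \cite{Bac} found its asymptotics, which are of order $\sqrt n$, by reducing it to a problem about chains in a partial order. No such order is available here, because the points that can be visited next depend on the current velocity.

\begin{theorem}\label{T.2}
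With $\beta$ from Theorem \ref{T.1}, we have $\lim_{n\to\infty}n^{-2/3}T_n=\beta$ almost surely.
\end{theorem}

Both proofs rest on Theorem \ref{T.3}, which removes the second obstacle. We tile the plane with independent copies of a solution that visits most of the points in a box. The missed points may be badly clustered within each box. However, a curve that is much steeper than those used so far (yet nearly horizontal on the scale of $Q$) crosses many independent rows of boxes in a short time. It therefore sees the missed points as a sparse, nearly Poisson set, and can collect them cheaply.

\smallskip
{\bf Organization of the Paper.} In Section \ref{s.2} we define $\beta$ and prove the covering theorem. Sections \ref{s.3} and \ref{s.4} contain the proofs of the upper and lower bounds in Theorem \ref{T.1}, and Section \ref{s.5} contains the proof of Theorem \ref{T.2}.

\section{A Covering Theorem for Graphs with Bounded Second Derivatives}\label{s.2}

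A {\it track} is a $C^{1,1}$ function $g$ on an interval with $|g''|\le1$ almost everywhere. It {\it covers} the points of its graph, and its {\it state} at $x$ is $(g(x),g'(x))$. The cubic polynomial with states $(y_0,p_0)$ at $0$ and $(y_1,p_1)$ at $T$ is a track on $[0,T]$ whenever
\begin{equation}\label{2.1}
\frac{6|y_1-y_0-p_0T|}{T^2}+\frac{4|p_1-p_0|}{T}\le1,
\end{equation}
as one sees by evaluating its second derivative at $0$ and $T$. A track on $[0,a]$ is {\it pinned} if its states at $0$ and $a$ are both $(0,0)$.

Let $\calP$ be a Poisson process on $\bbR^2$ with intensity 1, and let $R_{a,b}:=[0,a]\times[0,b]$. Let $U(a,b,m)$ be the least possible number of points of $\calP\cap R_{a,b}$ missed by a family of $m$ pinned tracks on $[0,a]$. (It is measurable because the set of pinned tracks is compact.) For $\delta\in(0,1)$ we define
\begin{equation}\label{2.2}
\beta_\delta:=\inf\Big\{\frac mb\,\Big|\,a,b\ge1,\ m\in\bbN,\ \bbE[U(a,b,m)]\le\delta ab\Big\},
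\qquad \beta:=\lim_{\delta\to0}\beta_\delta=\sup_{\delta}\beta_\delta.
\end{equation}
By \eqref{2.1}, each point of $[3,a-3]\times[0,1]$ lies on some pinned track. So $\bbE[U(a,1,\lceil2a\rceil)]$ is bounded in $a$, and each $\beta_\delta$ is finite. We show that $\beta\in(0,\infty)$ at the end of Section \ref{s.4}.

We will use the following inequality of Wu \cite{Wu}. Let $F$ be a function of a Poisson process with total intensity $V<\infty$, and assume that adding any point increases $F$ by an amount in $[0,1]$. Then $\bbP[F\le\bbE[F]-t]\le e^{-t^2/(2V)}$ for all $t>0$. In particular,
\begin{equation}\label{2.3}
\bbP\Big[U(a,b,m)\le\frac{\delta ab}2\Big]\le e^{-\delta^2ab/8}\qquad\text{when $a,b\ge1$ and $m<\beta_\delta b$.}
\end{equation}

\begin{theorem}\label{T.3}
Let $\delta\in(0,2^{-6}]$ and $\kappa>0$. For all large enough $a$ and each $b\in[a^\kappa,a^3]$, the following holds with probability at least $1-a^{-1}$. The set $\calP\cap R_{a,b}$ is covered by at most $(\beta_\delta+200\delta^{1/3})b$ tracks $g:\bbR\to\bbR$, each with $|g'|\le\sqrt a$ and $\sup g-\inf g\le a$.
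\end{theorem}

We call the strips $\bbR\times[jB,(j+1)B)$, $j\in\bbZ$, the {\it $B$-rows}. A random set $E\subseteq\calP$, which may depend on additional randomness, is {\it $(B,\delta)$-sparse} if its intersections with the $B$-rows are independent, each of them has a law invariant under horizontal translations, and each has in expectation at most $\delta B$ points per unit length.

The next lemma collects one point from each cell of a tiling, and we will apply it with larger and larger cells. This is the idea of the recursive bead-tiling algorithm from \cite{SFB}. The new feature is that each tiling is much steeper than the previous one.

\begin{lemma}\label{L.2.2}
Let $E$ be $(B,\delta)$-sparse, with $B\ge1$ and $\delta\le2^{-6}$. There are $B'\in B\bbN$ with $B'\le B^2\delta^{-5}$ and a random partition of each $B'$-row into cells of area $\delta^{-1/2}$ and diameter at most $3B'$, such that the following hold.

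(i) Any subset of a $B'$-row with at most one point in each cell is covered by at most $60\delta^{1/3}B'$ tracks on $\bbR$, each with $|g'|\le9\sqrt{B'}$ and $\sup g-\inf g\le150B'$.

(ii) The set $E'$ of those points of $E$ that share a cell with another point of $E$ is $(B',\delta^{4/3})$-sparse.

(iii) Conditionally on the partition, the number $N$ of points of $E$ in any given cell satisfies $\bbE[2^N]\le2$.
\end{lemma}

\begin{proof}
Let $l:=\delta^{-1/6}$, and pick $D\in[B\delta^{-2},2B\delta^{-2}]$ with $Dl\in B\bbN$. Let
\[
\omega:=l^2/D,\qquad k:=\lceil D/l\rceil,\qquad B':=kDl.
\]
Then $\omega\le l\le D/5$ and $D^2\le B'\le2D^2\le B^2\delta^{-5}$. Partition $\bbR\times[0,B')$ into the cells
\[
C_{i,j}:=\big\{(x,y)\,\big|\,i\omega\le x-y/D<(i+1)\omega\ \text{ and }\ jDl\le y<(j+1)Dl\big\},
\]
with $i\in\bbZ$ and $0\le j<k$. They have area $l^3$ and diameter at most $Dl+2l$. Partition the other $B'$-rows in the same way. Finally, shift the partition of each $B'$-row horizontally by a uniform element of $[0,\omega)$, chosen independently of everything else.

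(i) We may consider the unshifted cells $C_{i,j}$, and assume that each contains exactly one given point. The abscissas in $C_{i,j}$ lie in $[i\omega+jl,i\omega+(j+2)l]\cap[i\omega,i\omega+3D]$. We will pass through each given point with slope $D$.

The points in $C_{i,j}$ and $C_{i,j+5}$ are at horizontal distance $T\in[3l,7l]$, and their values of $y-Dx$ differ by at most $D\omega=l^2$. So \eqref{2.1} allows us to join them. Next let $q:=\lceil11D/\omega\rceil$. For any $j,j'$, the points in $C_{i,j}$ and $C_{i+q,j'}$ are at horizontal distance $T\in[8D,15D]$. They can also be joined, because
\[
\frac{6(2D^2+DT)}{T^2}\le6\Big(\frac1{32}+\frac18\Big)<1.
\]
Hence for any residues of $i$ modulo $q$ and of $j$ modulo 5, a single track covers all the corresponding points, in the lexicographic order of $(i,j)$. The number of these tracks is $5q\le60D^2l^{-2}\le60\delta^{1/3}B'$. Consecutive points on a track are at horizontal distance at most $15D$, so $|g'|\le9D$ and $g$ stays within $70D^2$ of $[0,B']$.

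(ii), (iii) Condition on the shifts and fix a cell. It is a union of $Dl/B$ parallelograms, each spanning one $B$-row and having area $\mu:=B\omega\le\delta^{5/3}$. Let $N_r$ be the number of points of $E$ in the $r$th of them. The $N_r$ are independent, and each is bounded by a Poisson variable with mean $\mu$. The intensity measure of $E$ is invariant under horizontal translations and the horizontal sections of the cell have length $\omega$, so $\bbE[N_r]\le\delta\mu$. Therefore
\[
\sum_r\bbE[N_r]\le\delta l^3=\delta^{1/2}\qquad\text{and}\qquad\sum_r\mu^2=l^3\mu\le\delta^{7/6}.
\]
We also have $\bbE[2^{N_r}]\le1+\bbE[N_r]+\sum_{j\ge2}(2\mu)^j/j!\le1+\bbE[N_r]+5\mu^2$. This yields $\bbE[2^N]\le\exp(\delta^{1/2}+5\delta^{7/6})\le2$, which is (iii).

The expected number of points of $E'$ in the cell is at most
\[
\bbE[N(N-1)]\le\Big(\sum_r\bbE[N_r]\Big)^2+\sum_r\mu^2\le2\delta.
\]
So each $B'$-row contains in expectation at most $2\delta l^{-3}B'\le\delta^{4/3}B'$ points of $E'$ per unit length. The part of $E'$ in a $B'$-row is determined by the part of $E$ in it and by its shift. These parts are thus independent, and the uniform shifts make their laws invariant under horizontal translations.
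\end{proof}

\begin{proof}[Proof of Theorem \ref{T.3}]
Pick $a_0,B_0\ge1$ and $m$ with $\bbE[U(a_0,B_0,m)]\le\delta a_0B_0$ and $m/B_0\le\beta_\delta+\delta^{1/3}$. Tile each $B_0$-row with translates of $R_{a_0,B_0}$, shifting the tiling in each row by an independent uniform element of $[0,a_0)$. In each box take $m$ optimal tracks pinned at its lower corners, choosing the set of missed points by a fixed translation-covariant rule. These join into $m$ tracks on $\bbR$ per row, with bounded slopes and oscillations. The set $E_0$ of all the missed points is $(B_0,\delta)$-sparse.

Let $\delta_j:=\delta^{(4/3)^j}$. Iterating Lemma \ref{L.2.2} yields $(B_j,\delta_j)$-sparse sets $E_0\supseteq E_1\supseteq\dots$, such that $E_j\setminus E_{j+1}$ is covered by at most $60\delta_j^{1/3}B_{j+1}$ tracks per $B_{j+1}$-row. Since $\delta_{j+1}\le\delta_j/4$, we have $60\sum_j\delta_j^{1/3}\le180\delta^{1/3}$. The numbers $M_j:=B_j\delta_j^{-8}$ satisfy $M_{j+1}\le M_j^2$, so $B_j\le M_0^{2^j}$.

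Let $J$ be such that $2^J\le\sqrt{\log a}<2^{J+1}$. Then as $a\to\infty$,
\begin{equation}\label{2.4}
B_{J+1}=a^{o(1)}\qquad\text{and}\qquad\delta_J^{1/3}\log a\to0,
\end{equation}
the latter because $(4/3)^J\ge(\log a)^{1/5}$ for large $a$. Apply Lemma \ref{L.2.2} to $E_J$, and let $t:=\lceil7\log_2a\rceil$. At most $a^5$ cells meet $R_{a,b}$. By (iii), with probability at least $1-2a^{-2}$, none of them contains more than $t$ points of $E_J$. In that case $t$ applications of (i) cover $E_J\cap R_{a,b}$.

We only need the tracks from rows that meet $R_{a,b}$, and their number is at most
\[
(b+B_{J+1})\big(\beta_\delta+181\delta^{1/3}+60t\delta_J^{1/3}\big).
\]
All the claims now follow from \eqref{2.4} and $b\ge a^\kappa$.
\end{proof}

\section{Proof of Theorem \ref{T.1}(i)}\label{s.3}

Both $L_n$ and $\Lambda_n$ are homogeneous of degree 1 in $(W,H,\rho)$, so we let $\rho=1$ from now on. We fix $W$ and write
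\[
\lambda:=\frac n{WH},\qquad m_n:=H\lambda^{2/3},\qquad c:=\min\Big\{\frac{7\pi}3,W+2\pi\Big\},
\]
so that $\Lambda_n=(W+c)m_n$. Let $\calP_n$ be a Poisson process on $Q$ with intensity $\lambda$ (here $n$ need not be an integer). For $A\ge1$, the map
\begin{equation}\label{3.1}
\Phi_A(x,y):=\big((\lambda A)^{1/3}x,\ \lambda^{2/3}A^{-1/3}y\big)
\end{equation}
turns $\calP_n$ into a process with intensity 1, and it turns graphs of functions with $|g''|\le A$ into graphs of tracks.

By {\it with high probability} we will mean with probability at least $1-n^{-1/4}$ for all large $n$. It suffices to prove our bounds in this sense and for $\calP_n$. Indeed, Poisson variables $N_\pm$ with means $(1\pm\eps)n$ satisfy $N_-\le n\le N_+$ with probability $1-O(n^{-1})$, and $L_n$ is non-decreasing in $n$. So the bounds transfer to $L_n$ with an arbitrarily small loss. When $H$ is fixed, monotonicity and the Borel--Cantelli lemma along the sequence $\lfloor(1+\eps)^j\rfloor$ then make them almost sure. The same applies to $T_n$.

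Theorem \ref{T.1}(i) therefore follows by taking $\delta\to0$ in the next lemma.

\begin{lemma}\label{L.3.1}
Let $\delta\in(0,2^{-6}]$ and $\kappa,H_1>0$. With high probability, uniformly in $H\in[n^{\kappa-2},H_1]$, we have $L_\rho(\calP_n)\le(\beta_\delta+201\delta^{1/3})\Lambda_n$.
\end{lemma}

\begin{proof}
We have $\Phi_1(Q)=R_{a,b}$ with $a=(W^2n/H)^{1/3}$ and $b=m_n=(Hn^2/W^2)^{1/3}$. For large $n$ these satisfy $a\ge n^{1/4}$ and $a^{\kappa/4}\le b\le a^3$. So by Theorem \ref{T.3}, with high probability $\calP_n$ is covered by $m\le(\beta_\delta+200\delta^{1/3})m_n$ tracks with slopes at most $Wa^{-1/2}$ and oscillations at most $W^2a^{-1}$. The graph of a track is a 1-arc.

Discard the tracks that cover no points. Each remaining one is $o(1)$-close in $C^1$ to a constant $y_i\in[0,H]$, and we order them so that $y_i$ is non-decreasing. Restrict them to $[0,W]$, and use \eqref{2.1} to extend them to a common interval $[-r,W+r]$ with $r=o(1)$, so that the $i$th has state $(y_i,0)$ at both ends. Their graphs have length $W+o(1)$.

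We traverse these graphs in order. After the $i$th we move on to height $y_{i+1}$ and slope 0, which by \eqref{2.1} takes length $O(\sqrt{y_{i+1}-y_i})$. Then we have two options. We can reverse direction in place, along unit-circle arcs of lengths $\frac\pi3,\frac{5\pi}3,\frac\pi3$ with alternating orientations, and drive straight to the nearer end of the next graph. Or we can reach its other end along two semicircles and a segment. The better option makes the whole connection have length at most $c+o(1)+O(\sqrt{y_{i+1}-y_i})$.

Closing the tour takes length $O(1)$. Since $\sum_i\sqrt{y_{i+1}-y_i}\le\sqrt{mH}$ and $m_n\to\infty$, the total length is at most $(W+c)m+o(m_n)$.
\end{proof}

\section{Proof of Theorem \ref{T.1}(ii)}\label{s.4}

We start with two lemmas. The first bounds the number of points on a short arc, and is a variant of an estimate of Arias-Castro, Donoho, Huo, and Tovey \cite{ADHT}.

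\begin{lemma}\label{L.4.1}
Let $\tau\le\frac1{10}$ and $n\ge2$. With probability at least $1-2n^{-2}$, each 1-arc of length at most $\tau$ contains at most $4\tau\lambda^{1/3}+4\log n+2$ points of $\calP_n$.
\end{lemma}

\begin{proof}
Such an arc is the graph of a function with $|g''|\le4$ over one of the two axes, say the first. Suppose that it contains points $(x_j,y_j)$ with $x_1<\dots<x_{r+2}\le x_1+\tau$. For $j\ge3$, the value $y_j$ is within $2(x_j-x_{j-1})(x_j-x_{j-2})$ of the linear extrapolation from the previous two points. By the Mecke formula and the inequality of arithmetic and geometric means, the expected number of such $(r+2)$-tuples in $\calP_n$ is at most
\[
n^2\,\frac{(\lambda\tau)^r}{r!}\,4^r\Big(\frac\tau r\Big)^r\Big(\frac{2\tau}r\Big)^r\le n^2\Big(\frac{8e\lambda\tau^3}{r^3}\Big)^r.
\]
For $r:=\lceil4\tau\lambda^{1/3}+4\log n\rceil$ this is at most $n^2e^{-r}\le n^{-2}$.
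\end{proof}

\begin{lemma}\label{L.4.2}
Let a 1-arc of length $T>0$ start at the origin in the direction $e_1$ and end at $(-w,0)$, with $w\ge0$. If its final direction is $e_1$, then $T\ge w+2\pi$. If it is $-e_1$, then $T\ge\pi+2$, and also $T\ge\frac{7\pi}3$ when $w=0$.
\end{lemma}

\begin{proof}
Write the tangent as $(\cos\phi,\sin\phi)$, with $\phi(0)=0$ and $|\phi'|\le1$. In the first case we have $T-w=\int_0^T(1+\cos\phi)\,dt$. If $|\phi|$ reaches $\pi$, this is at least $2\int_0^\pi(1+\cos u)\,du=2\pi$. Otherwise $\phi(T)=0$, and the range of $\phi$ is some $[-\phi_-,\phi_+]\subseteq(-\pi,\pi)$. We must have $\phi_++\phi_-\ge\pi$, because otherwise $\psi:=\frac12(\phi_+-\phi_-)$ would satisfy
\[
0<\int_0^T\cos(\phi-\psi)\,dt=-w\cos\psi\le0.
\]
Hence $T-w\ge2(\phi_++\sin\phi_+)+2(\phi_-+\sin\phi_-)\ge2\pi$.

In the second case we may assume, after a reflection, that $\phi$ goes from $0$ to $\pi$ within $[0,\pi]$ on some interval. This interval has length at least $\pi$, and the integral of $\sin\phi$ over it is at least 2. Since $\int_0^T\sin\phi\,dt=0$, we get $T\ge\pi+2$.

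The last claim is well known (see, e.g., \cite{KC}). By Dubins' theorem \cite{Dub}, a shortest 1-arc with given end positions and directions consists either of two unit-circle arcs joined by a segment, or of three unit-circle arcs (some pieces may be trivial). For our data, those of the first type have length $3\pi+2$, and those of the second have length $\frac{7\pi}3$ or $\frac{11\pi}3$.
\end{proof}

\begin{lemma}\label{L.4.3}
For each $\theta\in(0,\beta)$ there is $H_0>0$ such that for any $\kappa>0$, with high probability and uniformly in $H\in[n^{\kappa-2},H_0]$, we have $L_\rho(\calP_n)\ge\theta\Lambda_n$.
\end{lemma}

\begin{proof}
Pick $\delta\in(0,1)$ and $\theta'$ with $\theta<\theta'<\beta_\delta$. Divide $[0,W]$ into $K\ge2$ intervals $I_1,\dots,I_K$ of length $s<\frac14$, with $K$ to be chosen. Let
\[
\eta:=\delta/100,\qquad\sigma:=\eta s,\qquad A:=(1+9s^2)^{3/2},
\]
and assume that $H\le\sigma^2$. Suppose that $\gamma$ is a 1-tour through $\calP_n$ with length $|\gamma|\le\theta\Lambda_n$.

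We call a time $t$ with $\gamma(t)\in Q$ a {\it flat visit} if $|\gamma_2'(t)|\le\sigma|\gamma_1'(t)|$, and a {\it steep visit} otherwise. A {\it crossing} of $I_i$ is a time interval that contains a flat visit and on which $\gamma$ traces a graph over exactly $I_i$. Along a graph, the $x$-derivative of the sine of the slope angle is the curvature. Therefore each flat visit above $I_i$ belongs to a crossing of $I_i$, and each crossing is the graph of a function with
\begin{equation}\label{4.1}
|g|\le4s^2,\qquad|g'|\le3s,\qquad|g''|\le A.
\end{equation}
Distinct crossings have disjoint interiors. Let $k_i$ be the number of crossings of $I_i$.

We first bound $|\gamma|$ from below in terms of the $k_i$. Call the arc between two cyclically consecutive crossings a {\it gap}. An end of a gap is {\it outer} if it is the left end of a crossing of $I_1$ or the right end of a crossing of $I_K$. There are $k_1+k_K$ outer ends. We claim that for any $\eps>0$ and all small enough $s$, a gap with $j\in\{1,2\}$ outer ends has length at least $j(\frac c2-\eps)$.

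If not, take a sequence of counterexamples with $s\to0$ and the same $j$. After reflection and time reversal, each starts at $x=W$ heading to the right. It must return to $\{x\le W\}$, so its length is at least 1. By \eqref{4.1} and the Arzel\`a--Ascoli theorem, a subsequence converges in $C^1$ to a translate of an arc as in Lemma \ref{L.4.2}. That arc has length at least $\pi+2>\frac c2$. If $j=2$, then either its final direction is $e_1$ and $w=W$, or its final direction is $-e_1$ and $w=0$, so its length is at least $c$. This contradiction proves the claim.

Each crossing has length at least $s$, so we obtain
\begin{equation}\label{4.2}
|\gamma|\ge(W+c-2\eps)\min_ik_i.
\end{equation}
We now fix $\eps$ and then $K$ so that \eqref{4.2} holds and
\begin{equation}\label{4.3}
\theta'A^{-1/3}(W+c-2\eps)>\theta(W+c).
\end{equation}

Next we show that steep visits collect few points. Divide $\gamma$ into at most $5|\gamma|/\sigma$ arcs of length at most $\sigma/4$. If one of them contains a steep visit, then $|\gamma_2'|\ge\sigma/4$ on all of it. Its part in $\bbR\times[0,H]$ is then a single arc of length at most $\tau:=4H/\sigma\le\frac1{10}$. Since $m_n\lambda^{1/3}=n/W$, on the event from Lemma \ref{L.4.1} the number of points of $\calP_n$ with a steep visit is at most
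\[
C(Hn+m_n\log n),
\]
with $C$ independent of $H$ and $n$. This is at most $\delta n/(4K)$ when $H_0\le\sigma^2$ is small enough and $n$ is large.

Finally, fix $i$. After a translation, $\Phi_A$ maps $I_i\times[0,H]$ onto $R_{a,b}$, where
\[
a=s(\lambda A)^{1/3},\qquad b=A^{-1/3}m_n\le\eta^2a^2,\qquad ab=n/K.
\]
It maps each crossing of $I_i$ to the graph of a track $g$ on $[0,a]$, and at the flat visits we have $0\le g\le b$ and $|g'|\le\eta a$. Consider the first and last flat visits of this crossing with abscissas in $[6\eta a,a-6\eta a]$, if there are any. Since $\frac6{36}+\frac46<1$, we can use \eqref{2.1} and its time reversal to change $g$ before the former and after the latter so that it becomes pinned.

The resulting $k_i$ or fewer pinned tracks miss only points with steep visits and points within $6\eta a$ of the vertical sides of $R_{a,b}$. The number of the latter is Poisson with mean $12\eta ab$, so it is at most $\delta ab/4$ with probability $1-O(n^{-1})$. Then $U(a,b,k_i)\le\delta ab/2$ for the rescaled process. On the other hand, \eqref{2.3} gives $U(a,b,\lfloor\theta'b\rfloor)>\delta ab/2$ outside of an event of exponentially small probability.

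None of the exceptional events depends on $\gamma$. Hence with high probability, any $\gamma$ as above has $k_i\ge\theta'A^{-1/3}m_n$ for all $i$. But then \eqref{4.2} and \eqref{4.3} yield $|\gamma|>\theta\Lambda_n$, so no such $\gamma$ exists.
\end{proof}

Lemmas \ref{L.3.1} and \ref{L.4.3} show that $\beta\le\beta_\delta+201\delta^{1/3}$ for $\delta=2^{-6}$, so $\beta<\infty$. For $W=H=1$, Lemma \ref{L.4.1} with $\tau=\frac1{10}$ shows that $L_\rho(\calP_n)$ is at least a positive multiple of $n^{2/3}$ with high probability. Lemma \ref{L.3.1} with small $\delta$ then gives $\beta>0$. The first claim in Theorem \ref{T.1}(ii) now follows from Lemma \ref{L.4.3}, and \eqref{1.3} follows from Lemmas \ref{L.3.1} and \ref{L.4.3}.

\section{Proof of Theorem \ref{T.2}}\label{s.5}

As explained in Section \ref{s.3}, we may replace the points by a Poisson process with intensity $\lambda=n$, and prove both bounds with high probability.

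For the upper bound, fix $\eps>0$ and $K\in\bbN$, and let $r:=4K^{-1/2}$. Divide the cylinder into $K$ bands of equal height, and cut the $j$th band at $x=jr$ to obtain the rectangle
\[
[jr,jr+1]\times\Big[\frac jK,\frac{j+1}K\Big]\qquad(j=0,\dots,K-1).
\]
By Theorem \ref{T.3} and \eqref{3.1}, with high probability the points in each of these rectangles are covered by $m:=\lfloor(\beta+\eps)n^{2/3}/K\rfloor$ tracks. We may assume that each track is $o(1)$-close in $C^1$ to a horizontal line in its band.

The head follows one track from each band, going from the lowest band to the highest. By \eqref{2.1} it can pass from one to the next in time $r$, because $6\cdot\frac2K\cdot r^{-2}=\frac34$. It then returns to the start of another track in the lowest band, in the unique time from $[4,5)$ that brings it to $x=0$, and repeats this $m$ times in total. It stays within $o(1)$ of $[0,1]$ and needs at most $m(K(1+r)+5)$ revolutions. Taking $K\to\infty$ and $\eps\to0$ yields $\limsup_{n\to\infty}n^{-2/3}T_n\le\beta$.

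For the lower bound, let $\theta\in(0,\beta)$. Pick $\delta\in(0,1)$ and $\eta\in(0,\frac\delta6]$ such that $A:=1+\eta$ satisfies $\theta A^{1/3}<\beta_\delta$. Suppose that $g:[0,T]\to[-1,2]$ visits all the points, with $T\in\bbN$ and $T\le\theta n^{2/3}$. Then $|g'|\le4$, so by \eqref{2.1} we can extend $g$ to a periodic track with period $m:=T+100$. Its states lie in a fixed bounded set.

Let $\mathcal G$ be a finite net in this set, and round the state of $g$ at each integer time to $\mathcal G$. If $\mathcal G$ is fine enough (depending only on $\eta$), we can attain the rounded states by adding to $g$ a periodic $C^{1,1}$ function $h$ with $|h''|\le\eta$ that is supported within $\eta$ of the integers. Cutting $g+h$ at the integers gives $m$ functions on $[0,1]$ with second derivatives bounded by $A$. Their initial states and their final states form the same multiset $S$ of elements of $\mathcal G$, and they miss only points within $\eta$ of the line $x=0$ on the cylinder.

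For each multiset $S$ of size $m\le\theta n^{2/3}+100$ for which such a family of functions exists, let $U_S$ be the least number of points in $[0,1]^2$ that it can miss. With probability $1-O(n^{-1})$, at most $\delta n/2$ points are within $\eta$ of $x=0$. So it suffices to show that, outside of an event of exponentially small probability,
\begin{equation}\label{5.1}
U_S>\delta n/2\qquad\text{for all these }S.
\end{equation}

Fix $S$, and consider a Poisson process with intensity $n$ on $\bbR\times[0,1]$. Take an optimal family in each of $K$ consecutive unit squares. The states match, so these families join into $m$ functions on an interval of length $K$. By \eqref{2.1}, we can extend them by a bounded length $C$ on each side so that they start and end in the state $(0,0)$. Under $\Phi_A$ they become pinned tracks for a box of height $b=A^{-1/3}n^{2/3}$, and $m<\beta_\delta b$ for large $n$. Hence \eqref{2.2} yields
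\[
K\,\bbE[U_S]+2Cn>\delta(K+2C)n.
\]
Taking $K\to\infty$, we obtain $\bbE[U_S]\ge\delta n$. Wu's inequality now gives $\bbP[U_S\le\delta n/2]\le e^{-\delta^2n/8}$. There are at most $n^{|\mathcal G|}$ multisets $S$ when $n$ is large, so \eqref{5.1} follows. Thus $\liminf_{n\to\infty}n^{-2/3}T_n\ge\beta$, and the proof is finished.

\end{document}
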